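\documentclass[a4paper,12pt]{amsart}

\usepackage{algorithmic,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\TI{{\mathfrak I}}
\def\KK{{\mathcal K}}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}

\title[Resolution by pairwise coprime weights]{Pairwise coprime weights are enough for the resolution of isolated cyclic threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apostolov and Rollin say that an isolated cyclic quotient singularity is of type $\TI$ if it can be resolved by successive weighted blow-ups with pairwise coprime weights, and they ask for a criterion that recognizes these singularities. We answer their question in every dimension except four. In dimension three, every isolated cyclic quotient singularity is of type $\TI$. In dimension $d\geq 5$, a singularity is of type $\TI$ if and only if it has the form $\frac1n(1,\dots,1,r,s)$ and the triple $(n;r,s)$ passes an explicit Euclidean algorithm.
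\end{abstract}

\maketitle

\section{Introduction}

Resolutions of cyclic quotient singularities by weighted blow-ups go back at least to Fujiki \cite{Fu74}. In toric language they are successive stellar subdivisions of a simplicial cone. Such a procedure usually passes through non-isolated singularities, even if it starts with an isolated one. This is a drawback in K\"ahler geometry, where the gluing method of Arezzo and Pacard \cite{AP06} works at isolated points.

In \cite{AR17} Apostolov and Rollin constructed scalar-flat ALE K\"ahler metrics on weighted blow-ups of cyclic quotient singularities. These spaces have isolated singularities exactly if the weights are pairwise coprime. A singularity that can be resolved by blow-ups of this kind is said to be \emph{of type $\TI$}. Their extremal desingularization theorem applies to singularities of type $\TI$, and the same hypothesis reappears in the work of Najafpour \cite{Na24}. They showed that the singularities $\frac1n(r,1,\dots,1)$, which include all cyclic surface singularities, and the example $\frac15(3,2,1)$ are of type $\TI$. In \cite[\S1.3.1]{AR17} they posed the problem of determining all singularities of type $\TI$. We know of no progress on it since.

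In this paper we will solve the problem in all dimensions $d\neq4$. For $d=3$ there is no condition: every isolated cyclic quotient singularity is of type $\TI$ (Theorem \ref{three}). For $d\geq5$ the condition is very restrictive. All but two of the weights must be equal, and the other two must pass a Euclidean algorithm that involves no choices (Theorem \ref{five}). For instance, $\frac13(1,1,1,2,2)$ is not of type $\TI$.

The main idea in dimension three is taken from von Thaden \cite{vT19}, who builds on Bruns and von Thaden \cite{BvT17}. The coefficients of a subdividing vector are the multiplicities of the new cones, so one selects the vector for the arithmetic of its coefficients. A suitable vector is found by counting the bad members of a one-parameter family, and progress is measured by a quantity other than the multiplicity. In \cite{vT19} the coefficients avoid the odd primes, and the result is a bound for the length of vectors in unimodular triangulations. Here they will avoid common prime factors, and our measure of progress will be the size of an auxiliary short vector. The multiplicities grow on the way, which cannot always be avoided.

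Dimension four remains open. We will see in Remark \ref{four} that the criterion for $d\geq5$ is sufficient but not necessary there.

\section{Auxiliary results}

Let $N$ be a lattice of rank $d\geq2$. We write $C=[v_1,\dots,v_d]$ for the simplicial cone generated by linearly independent primitive vectors $v_i\in N$. Its multiplicity $\mu(C)$ is the index of $U=\sum\ZZ v_i$ in $N$. We call $C$ \emph{isolated} if all its facets are unimodular. In this case $N/U$ is cyclic of order $n=\mu(C)$, with a generator $\frac1n\sum b_iv_i$ in which every $b_i$ is coprime to $n$. We then write
$$
C=\tfrac1n(b_1,\dots,b_d).
$$
The \emph{weights} $b_i$ are determined modulo $n$, up to a common factor coprime to $n$. The toric variety of $C$ is the quotient of $\CC^d$ by the cyclic group of order $n$ acting with these weights, and every isolated cyclic quotient singularity arises in this way.

\begin{definition}
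Let $C$ be isolated. A vector
$$
x=\frac1n\sum_{i=1}^d z_iv_i\in N
$$
is \emph{admissible} for $C$ if its coefficients $z_i$ are pairwise coprime positive integers.
\end{definition}

Stellar subdivision by $x$ produces the cones $C_1,\dots,C_d$, where $C_i$ is obtained by replacing $v_i$ with $x$. We have $\mu(C_i)=z_i$.

\begin{lemma}\label{children}
If $x$ is admissible, then every $z_i$ is coprime to $n$, and $C_i$ is the isolated cone
$$
C_i=\tfrac1{z_i}(z_1,\dots,z_{i-1},-n,z_{i+1},\dots,z_d).
$$
\end{lemma}

\begin{proof}
There is an integer $j$ with $z_i\equiv jb_i \pmod n$ for all $i$. Because $\gcd(j,n)$ divides all $z_i$, it equals $1$. So the $z_i$ are coprime to $n$, and $x$ generates $N/U$. Therefore
$$
-v_i=\frac1{z_i}\Bigl(-nx+\sum_{k\neq i}z_kv_k\Bigr)
$$
generates $N$ modulo the generators of $C_i$. All coefficients on the right are coprime to $z_i$, so the facets of $C_i$ are unimodular.
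\end{proof}

The subdivided cone is the fan of the space $\CC P^d_{-n,z_1,\dots,z_d}$ of \cite{AR17}. The definition of Apostolov and Rollin therefore takes the following form, if we agree to include the smooth case.

\begin{definition}\label{typeI}
An isolated cone is \emph{of type $\TI$} if finitely many successive stellar subdivisions by admissible vectors turn it into a fan of unimodular cones.
\end{definition}

An admissible vector lies in the interior of its cone, so the cones $C_i$ can be treated independently. As in \cite{AR17}, type $\TI$ is a property of the group, so we may rescale the weights at every step. Remark \ref{strict} explains what happens if this is forbidden.

From now until the end of Section \ref{DimThree} we assume $d=3$. We call an isolated cone \emph{special} if two of its weights are congruent up to sign. Both cases of the next lemma are known. The first is in \cite{AR17}, and the second is the economic resolution of a terminal singularity, see \cite{Re87}.

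\begin{lemma}\label{special}
Special cones are of type $\TI$.
\end{lemma}

\begin{proof}
We use induction on the multiplicity $n>1$. After rescaling and reordering, the weights are $(1,1,r)$ or $(r,n-r,1)$ with $0<r<n$. In both cases we may use them as the coefficients of an admissible vector. Apart from unimodular cones, we obtain $\frac1r(1,1,-n)$ in the first case, and $\frac1r(-n,n-r,1)$ and $\frac1{n-r}(r,-n,1)$ in the second. These cones are special and have smaller multiplicity.
\end{proof}

Could we treat every cone in this way, always lowering the multiplicity? The cone $\frac17(1,2,4)$ shows that we cannot. Up to order, the only coefficients below $7$ are $(1,2,4)$ and $(3,5,6)$, and neither triple is pairwise coprime. Nevertheless the cone is of type $\TI$. The coefficients $(1,2,11)$ lead to two special cones and to $\frac1{11}(1,2,4)$, and there the coefficients $(10,9,7)$ lead to three special cones.

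So we need a way of finding admissible vectors with large coefficients. We will do this one prime at a time. For a prime $q$, a vector of $N$ that is not divisible by $q$ defines a point of the projective plane of $N/qN\cong\FF_q^3$. We denote the point by the same letter as the vector.

\begin{lemma}\label{modq}
Let $[a,b,y]$ be isolated, and let $x$ be a primitive vector in its interior. Then $x$ is admissible if and only if, modulo every prime $q$,
\begin{enumerate}
\item the point $x$ is different from $a$, $b$ and $y$, and
\item the points $x$ and $y$ do not both lie on the line $\ell$ through $a$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $a,b,y$ are distinct, because the facets are unimodular. The coefficients of $x$ are $|\det(x,b,y)|$, $|\det(a,x,y)|$ and $|\det(a,b,x)|$. Each of them is divisible by $q$ exactly if $x$ lies on the line through the other two vectors. If $y\notin\ell$, two of these lines meet only in $a$, $b$ or $y$. If $y\in\ell$, all three are equal to $\ell$.
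\end{proof}

The following form of the sieve of Eratosthenes will take care of the large primes. It plays the role that the prime counting estimate plays in \cite{vT19}.

\begin{lemma}\label{avoid}
Let $m\geq1$, and let at most one residue class modulo $q$ be forbidden for each odd prime $q\mid m$. Then among any $T>27\sqrt m$ consecutive integers there is one that lies in no forbidden class.
\end{lemma}

\begin{proof}
Let $\omega$ be the number of primes with a forbidden class. By inclusion and exclusion, the number of integers left is at least
$$
T\prod_q\Bigl(1-\frac1q\Bigr)-2^\omega\geq 2^\omega\Bigl(\frac{T}{3^\omega}-1\Bigr).
$$
Since $3\leq\sqrt q$ for $q\geq11$, we have $3^\omega\leq27\sqrt m$.
\end{proof}

Finally, we introduce the measure of progress.

\begin{definition}
Let $D\geq1$ and $0\leq k\leq3$. The class $\KK(D,k)$ consists of the isolated cones $[a,b,c]$ for which there is a vector $u\in N\setminus\{0\}$ such that the three numbers
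\begin{equation}\label{dets}
|\det(u,a,b)|,\qquad|\det(u,a,c)|,\qquad|\det(u,b,c)|
\end{equation}
are at most $D$, and at most $k$ of them are equal to $D$.
\end{definition}

Note that $\KK(1,0)$ is empty and that $\KK(D+1,0)=\KK(D,3)$. The numbers \eqref{dets}, divided by the multiplicity, are the absolute values of the coordinates of $u$ with respect to $a,b,c$. So $u$ is very short if the multiplicity is large.

\section{The algorithm}\label{Algo}

Let $k\geq1$, and let $C=[a,b,c]$ belong to $\KK(D,k)$ but not to $\KK(D,k-1)$. We assume $\mu(C)>D$. We will subdivide $C$ into cones that are special, have multiplicity less than $D$, or belong to $\KK(D,k-1)$. First we need suitable coordinates.

The vector $u$ is primitive, since otherwise $C\in\KK(D,0)$, and exactly $k$ of the numbers \eqref{dets} equal $D$. We label the generators so that $|\det(u,a,b)|=D$. Because $a\not\equiv b$ modulo $2N$, we can interchange $a$ and $b$ if necessary to obtain
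\begin{equation}\label{label}
u\not\equiv b+c\pmod{2N}.
\end{equation}

Let $h\colon N\to\ZZ$ be the surjection with kernel $\ZZ a+\ZZ b$ and $h(c)=\mu(C)$. We call $h(x)$ the \emph{height} of $x$. After changing the sign of $u$ if necessary, we have $h(u)=D$. The equation
$$
Dx=\xi(x)\,a+\eta(x)\,b+h(x)\,u
$$
defines integral linear forms $\xi$ and $\eta$. The map $\pi=(\xi,\eta)\colon N\to\ZZ^2$ has kernel $\ZZ u$. We write $\bar N=\pi(N)$, and we also use $\xi$ and $\eta$ for the coordinates on $\bar N$. We have $\pi(a)=(D,0)$, $\pi(b)=(0,D)$ and
\begin{equation}\label{detformula}
|\det(u,x,y)|=\frac1D\,|\xi(x)\eta(y)-\eta(x)\xi(y)|.
\end{equation}

An \emph{apex} is a vector $y$ of positive height such that $[a,b,y]$ is isolated and $0<|\xi(y)|,|\eta(y)|\leq D$. The vector $c$ is an apex. Indeed, the upper bounds hold by \eqref{detformula}. If $\xi(c)=0$, then $u$ is an integral combination of $b$ and $c$, so $\mu(C)$ divides $h(u)=D$, a contradiction. The same argument applies to $\eta(c)$.

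There is a unique $w\in N$ with
$$
h(w)=1,\qquad\pi(w)=(A,B),\qquad0\leq A,B<D.
$$
The cone $[a,b,w]$ is unimodular, so we would like to subdivide by $w$. But $w$ need not be admissible for $C$. The algorithm therefore replaces $c$ by other apexes until $w$ becomes admissible, or until a special cone appears. For an apex $y$, writing $w$ in terms of $a,b,y$ gives
\begin{equation}\label{weights}
[a,b,y]=\frac1{h(y)}\Bigl(\frac{h(y)A-\xi(y)}D,\ \frac{h(y)B-\eta(y)}D,\ 1\Bigr).
\end{equation}

If $A=0$, the first weight of $C$ in \eqref{weights} is a nonzero integer of absolute value at most $1$, so $C$ is special. The same holds if $B=0$. This covers $D=1$. From now on we assume $0<A,B<D$, so $D\geq2$.

Put $v=a+b-w$. Then $h(v)=-1$ and $\pi(v)=(D-A,D-B)$. Any three of $a,b,v,w$ form a basis of $N$.

The heights of all lifts of a vector of $\bar N$ are congruent modulo $D$. A \emph{direction} is a primitive vector $P$ of $\bar N$ with $0<\xi(P),\eta(P)<D$ whose lifts have heights coprime to $D$. We will use three directions.

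The first two, $P_w$ and $P_v$, are the primitive vectors of $\bar N$ on the rays through $\pi(w)$ and $\pi(v)$. They are directions because $h(w)=1$ and $h(v)=-1$. They are parallel only if $A=B$.

For the third, consider the vectors of $\bar N$ with $\xi,\eta>0$ and $\xi+\eta\leq D$ whose lifts have heights coprime to $D$. At least one of $\pi(w)$ and $\pi(v)$ is among them. Let $P_0$ be such a vector with minimal $\eta$. By minimality it is primitive, so it is a direction.

The lifts of a direction $P$ form a family
$$
x_t=x_0+tu,\qquad t\in\ZZ.
$$
The vectors $x_0$ and $u$ are part of a basis of $N$. So, modulo a prime $q$, the $x_t$ run through the $q$ points other than $u$ of a line $L_P$ through $u$. This line is different from the line $\ell$ through $a$ and $b$, since otherwise $q$ would divide both $h(u)=D$ and $h(x_0)$. We write $L_w$ and $L_v$ for the lines of $P_w$ and $P_v$. They contain $w$ and $v$, respectively.

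\begin{definition}
A direction $P$ is \emph{accessible} from an apex $y$ if $P$ is not parallel to $\pi(y)$ and if, modulo $2$, some point of $L_P\setminus\{u\}$ is different from $a$, $b$ and $y$.
\end{definition}

In the algorithm, $y$ denotes the current apex. The command \textbf{REPLACE}$(P)$ finds a lift $x$ of $P$ that is admissible for $[a,b,y]$ and satisfies $0<h(x)\leq h(y)/2D$. It subdivides $[a,b,y]$ by $x$ and then sets $y:=x$. The two cones $[x,b,y]$ and $[a,x,y]$ of a subdivision are called its \emph{side cones}. The algorithm does not touch them again.

\medskip
\noindent\hrulefill

\noindent\textbf{Short vector reduction -- SVR}
\vspace{-2mm}

\noindent\hrulefill

\begin{algorithmic}[1]
\REQUIRE A cone $C=[a,b,c]$ of large multiplicity as above, with $0<A,B<D$
\ENSURE A subdivision of $C$ by at most six admissible vectors
\STATE $y:=c$
\STATE If $\pi(y)$ is not parallel to $P_0$, then \textbf{REPLACE}$(P_0)$
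\STATE If $A=B$, then stop
\STATE If $P_w$ is not accessible from $y$, then \textbf{REPLACE}$(P_v)$
\STATE \textbf{REPLACE}$(P_w)$
\STATE \textbf{REPLACE}$(P_v)$, choosing $x$ and $\delta\in\{0,1\}$ such that $x-\delta u$ is different from $a$, $b$ and $w$ modulo every prime
\STATE If $\delta=1$, then subdivide $[a,b,y]$ by $y-u$ and set $y:=y-u$
\STATE Subdivide $[a,b,y]$ by $w$
\end{algorithmic}

\vspace{-2mm}
\noindent\hrulefill
\medskip

In the next section we will show that every line can be carried out and that the resulting cones have the promised properties.

\section{Type $\TI$ in dimension three}\label{DimThree}

We keep the notation of Section \ref{Algo} and begin with the side cones.

\begin{lemma}\label{sides}
Let $y$ be an apex, and let $x\in N$ satisfy $0<\xi(x),\eta(x)<D$ and $0<h(x)\leq h(y)/2D$.
\begin{enumerate}
\item The vector $x$ lies in the interior of $[a,b,y]$, and its coefficients at $a$ and $b$ are at least $h(y)/2D$.
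\item Let $x$ be admissible. Then the side cones belong to $\KK(D,k-1)$ in each of the following cases:
\begin{enumerate}
\item $0<\xi(y),\eta(y)<D$;
\item $y=c$ and $\xi(c)\eta(c)>0$;
\item $y=c$ and $\xi(x)+\eta(x)\leq D$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=\lambda a+\lambda'b+\frac{h(x)}{h(y)}\,y$. Then
$$
D\lambda=\xi(x)-\frac{h(x)}{h(y)}\,\xi(y)\geq\frac12,
$$
and likewise $D\lambda'\geq\frac12$. Since $\mu([a,b,y])=h(y)$, this proves (1).

For the side cone $[a,x,y]$, the numbers \eqref{dets} are $\eta(x)<D$, $|\eta(y)|$ and $|\det(u,x,y)|$. In the cases (a) and (b) the last one is less than $D$ by \eqref{detformula}. In case (c) it is at most $D$, and equality requires $|\xi(c)|=|\eta(c)|=D$.

So in case (a) none of the three numbers equals $D$. In the cases (b) and (c), the number of those equal to $D$ is at most the number of values $D$ among $|\xi(c)|$ and $|\eta(c)|$, which is $k-1$. The other side cone is treated in the same way.
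\end{proof}

Let $y$ be an apex and $P$ a direction. We call a residue class of $t$ modulo $q$ \emph{excluded} if $x_t$ violates a condition of Lemma \ref{modq} at $q$. Because $L_P$ meets $\ell$ in a single point, $a$ and $b$ together exclude at most one class. The apex $y$ also excludes at most one, namely that of the point $y$ if $y\notin\ell$, and that of the point $L_P\cap\ell$ if $y\in\ell$.

So for odd $q$ some class is not excluded. For $q=2$ the line $\ell$ has only one point besides $a$ and $b$, so condition (2) of Lemma \ref{modq} follows from condition (1). Hence, if $P$ is accessible from $y$, some class is not excluded at every prime.

\begin{lemma}\label{lift}
For every $H\geq1$ there is an $H'\geq H$, depending only on $D$ and $H$, with the following property. Let $y$ be an apex with $h(y)\geq H'$, and let $P$ be a direction that is not parallel to $\pi(y)$. For every prime $q\leq2D$ let a class modulo $q$ be given that is not excluded. Then there is a $t$ in all these classes such that $x_t$ is admissible for $[a,b,y]$ and
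$$
H\leq h(x_t)\leq h(y)/2D.
$$
\end{lemma}

\begin{proof}
Let $M$ be the product of the primes $q\leq2D$. The $t$ that lie in the given classes and satisfy the bounds on the height are consecutive terms of an arithmetic progression with difference $M$. Their number is at least
$$
\frac{h(y)/2D-H}{DM}-1,
$$
which exceeds $27\sqrt{h(y)}$ if $H'$ is large enough.

Now let $q>2D$. By \eqref{detformula}, the determinants $\det(u,x_t,a)$, $\det(u,x_t,b)$ and $\det(u,x_t,y)$ are nonzero and have absolute value at most $2D$. So condition (1) of Lemma \ref{modq} holds at $q$. Condition (2) fails only if $q$ divides both $h(y)$ and $h(x_t)=h(x_0)+tD$. For each $q\mid h(y)$ this forbids one class of the progression modulo $q$. Lemma \ref{avoid} yields a term that avoids all these classes, and Lemma \ref{sides} shows that $x_t$ is an interior vector.
\end{proof}

In particular, \textbf{REPLACE}$(P)$ is possible whenever $P$ is accessible and the apex is high enough. The next lemma deals with the lines 2, 4 and 5 of the algorithm.

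\begin{lemma}\label{access}\leavevmode
\begin{enumerate}
\item If $\pi(c)$ is not parallel to $P_0$, then $P_0$ is accessible from $c$.
\item If $A\neq B$, then at least one of $P_w$ and $P_v$ is accessible from any apex $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
All points and lines in this proof are taken modulo $2$.

(1) Suppose that a lift $x$ of $P_0$ is congruent to $a$. Then $x'=(x+a)/2$ lies in $N$, and $h(x')=h(x)/2$ is coprime to $D$. The coordinates of $\pi(x')$ are positive, their sum is at most $D$, and $\eta(x')<\eta(P_0)$. This contradicts the choice of $P_0$.

So, if $P_0$ is not accessible, then $L_{P_0}$ consists of the three points $u$, $b$ and $c$. But then $u\equiv b+c$, contrary to \eqref{label}.

(2) If a direction $P$ is not accessible from $y$, then $P$ is parallel to $\pi(y)$, or $L_P\setminus\{u\}$ equals $\{y,a\}$ or $\{y,b\}$. In either case $y\in L_P$.

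Suppose that neither $P_w$ nor $P_v$ is accessible. They are not both parallel to $\pi(y)$. So $y\neq u$, and one of the lines $L_w$ and $L_v$ contains $a$ or $b$. Both lines pass through $u$ and $y$, so they are equal. This line then contains $v$, $w$ and one of $a$ and $b$. That is impossible, because these three vectors form a basis of $N$.
\end{proof}

It remains to justify line 6.

\begin{lemma}\label{last}
Let $A\neq B$, let $y$ be an apex with $\pi(y)=P_w$, and let $x_t$ denote the lifts of $P_v$. Then there is a $\delta\in\{0,1\}$ with the following property. Modulo every prime $q$ there is a class of $t$ that is not excluded and for which $x_{t-\delta}$ is different from $a$, $b$ and $w$. For $q>2D$ the latter condition holds for all $t$.
\end{lemma}

\begin{proof}
We distinguish two cases at each prime $q$.

In the first case, $L_v\setminus\{u\}$ contains $a$ or $b$, say as the point $x_{t_0}$. Since $v\in L_v$, we have $w\notin L_v$. So $L_v$ and $L_w$ meet only in $u$, and $y\notin L_v$. Moreover, $L_v\cap\ell=\{x_{t_0}\}$. Hence the only bad classes are $t_0$ and $t_0+\delta$.

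In the second case, $L_v\setminus\{u\}$ contains neither $a$ nor $b$. Then $y$ excludes at most one class. The condition $x_{t-\delta}\neq w$ removes at most one class, and this class is shifted by $1$ if we change $\delta$.

For odd $q$ a class is left in both cases, whatever $\delta$ is. So we may choose $\delta$ according to the prime $2$. In the first case we take $\delta=0$. In the second case we choose $\delta$ so that the two bad classes coincide, if both occur.

The last claim follows from \eqref{detformula}, because $P_v$ is not parallel to $\pi(a)$, $\pi(b)$ or $\pi(w)$.
\end{proof}

\begin{theorem}\label{reduction}
Let $D\geq1$, $1\leq k\leq3$ and $K\geq1$. Then there is a $K'$ such that every cone $C\in\KK(D,k)\setminus\KK(D,k-1)$ with $\mu(C)\geq K'$ can be subdivided by admissible vectors into cones each of which
\begin{enumerate}
\item is special, or
\item has multiplicity less than $D$, or
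\item belongs to $\KK(D,k-1)$ and has multiplicity at least $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $H_0=2DK+D$, and let $H_{i+1}$ be the number that Lemma \ref{lift} provides for $H=H_i$. If $D=1$, any $K'>1$ will do, since then $A=0$. Otherwise we take $K'=H_4$. If $A=0$ or $B=0$, then $C$ is special. So assume $0<A,B<D$ and run the SVR algorithm.

There are at most four calls of \textbf{REPLACE}. Hence Lemma \ref{lift} applies to each of them, and we can arrange that every call produces an apex of height at least $H_0$. By Lemma \ref{sides}(1), the side cones of these calls have multiplicity at least $K$.

Line 2 is possible by Lemma \ref{access}(1), and its side cones are of kind (3) by case (c) of Lemma \ref{sides}(2). Afterwards $\pi(y)$ is parallel to $P_0$, whether or not a replacement has taken place. So $\xi(y)\eta(y)>0$, and case (a) or (b) of Lemma \ref{sides}(2) applies to all later calls.

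Suppose that $A=B$. Since $a,b,w$ generate $N$, we have $\xi\equiv\eta\pmod D$ on $N$. So the two coordinates of $P_0$ are equal, and therefore $\xi(y)=\eta(y)$. By \eqref{weights} the remaining cone $[a,b,y]$ is special, and we may stop in line 3.

Now let $A\neq B$. If line 4 makes a replacement, it is possible by Lemma \ref{access}(2). The new apex then lies over $P_v$, so $P_v$ is not accessible from it, and the same lemma shows that $P_w$ is. Thus line 5 is possible in any case. Line 6 is possible by the Lemmas \ref{last} and \ref{lift}.

In line 7 we have
$$
y-u=\frac1{h(y)}\bigl(\xi(y)\,a+\eta(y)\,b+(h(y)-D)\,y\bigr).
$$
This is an interior vector. Modulo every prime, $y$ and $y-u$ are distinct points of $L_v\neq\ell$, and $y-u$ is different from $a$ and $b$. So $y-u$ is admissible by Lemma \ref{modq}. The side cones have the multiplicities $\xi(y)$ and $\eta(y)$, so they are of kind (2).

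In line 8 the apex has height at least $2DK$ and is different from $w$ modulo every prime. Moreover, $w\notin\ell$ because $h(w)=1$. By the Lemmas \ref{modq} and \ref{sides}, the vector $w$ is admissible and its side cones are of kind (3). The last cone $[a,b,w]$ is unimodular, hence special.
\end{proof}

Theorem \ref{reduction} speaks only about cones of large multiplicity with a short vector. But one subdivision creates such a cone from any other, and this gives our first main result.

\begin{theorem}\label{three}
Every isolated three-dimensional cone is of type $\TI$. In other words, every isolated cyclic quotient singularity of dimension three is of type $\TI$.
\end{theorem}

\begin{proof}
Let $S(n)$ be the statement that all isolated cones of multiplicity at most $n$ are of type $\TI$. Let $T(D,k)$ be the statement that all cones of sufficiently large multiplicity in $\KK(D,k)$ are of type $\TI$. The statements $S(0)$, $S(1)$ and $T(1,0)$ are trivial, and $T(D,3)$ is the same as $T(D+1,0)$.

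By Theorem \ref{reduction} and Lemma \ref{special}, the statements $S(D-1)$ and $T(D,k-1)$ imply $T(D,k)$. It therefore suffices to show, for $n\geq2$, that $S(n-1)$ and $T(n,3)$ imply $S(n)$.

Let $[u,a,b]=\frac1n(r,1,s)$ with $0<s<n$. Choose a large integer $z$ with $z\equiv r\pmod n$ and $z\equiv1\pmod s$. Then
$$
x=\frac1n(zu+a+sb)
$$
is admissible. The cones $[u,x,b]$ and $[u,a,x]$ have the multiplicities $1$ and $s$, so they are of type $\TI$ by $S(n-1)$. The cone $[x,a,b]$ has multiplicity $z$, and its numbers \eqref{dets} with respect to $u$ are $n$, $1$ and $s$. So it belongs to $\KK(n,3)$, and it is of type $\TI$ once $z$ is large enough.
\end{proof}

Theorem C of \cite{AR17} states the following. If a compact extremal K\"ahler orbifold has only isolated singularities of type $\TI$, then every resolution obtained from subdivisions as in Definition \ref{typeI} carries extremal metrics in suitable K\"ahler classes. By Theorem \ref{three}, in dimension three this hypothesis only asks that the singularities be isolated and cyclic.

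\section{Type $\TI$ in higher dimensions}

Does the same hold in higher dimensions? We will now see that it fails badly for $d\geq5$. For $n>1$ we write $\res r_n$ for the remainder of $r$ modulo $n$.

\begin{definition}\label{euclid}
Let $n\geq1$, and let $r$ and $s$ be coprime to $n$. The triple $(n;r,s)$ is \emph{Euclidean} if
\begin{enumerate}
\item $r\equiv1$ or $s\equiv1\pmod n$, or
\item $n>1$, the remainders $r'=\res r_n$ and $s'=\res s_n$ are coprime, and both $(r';-n,s')$ and $(s';r',-n)$ are Euclidean.
\end{enumerate}
A $d$-tuple is \emph{Euclidean modulo $n$} if, up to order, it is congruent to $(1,\dots,1,r,s)$ for a Euclidean triple $(n;r,s)$.
\end{definition}

Since $r',s'<n$, this definition is a terminating algorithm without any choices. It is symmetric in $r$ and $s$. If $r\equiv s\not\equiv1$, the triple is not Euclidean. Note also that any two entries of a tuple that is Euclidean modulo $n$ form a Euclidean triple with $n$.

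\begin{lemma}\label{sufficient}
Let $d\geq2$. If $(b_1,\dots,b_d)$ is Euclidean modulo $n$, then $\frac1n(b_1,\dots,b_d)$ is of type $\TI$.
\end{lemma}

\begin{proof}
Let $n>1$. The remainders of the $b_i$ are pairwise coprime, so they are the coefficients of an admissible vector. The new cones have smaller multiplicities. By Definition \ref{euclid}, their weights as given in Lemma \ref{children} are Euclidean again. The claim follows by induction.
\end{proof}

For the converse we have to rule out all other admissible vectors, however large their coefficients are. This will be done with the help of an inequality.

\begin{lemma}\label{inequality}
If $(n;r,s)$ is Euclidean, then
$$
k\leq\res{kr}_n\res{ks}_n\qquad\text{for }0<k<n.
$$
\end{lemma}

\begin{proof}
We use induction on $n$. The claim is clear if $r\equiv1$ or $s\equiv1$, so let $1<r,s<n$. Put $\alpha=\res{kr}_n$ and $\beta=\res{ks}_n$. By symmetry we may assume $\beta r\geq\alpha s$. The numbers
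$$
k_1=\frac{kr-\alpha}n,\qquad\beta_1=\frac{\beta r-\alpha s}n
$$
are integers with $0\leq k_1<r$ and $\beta_1\geq0$. If $k_1=0$, then $k\leq kr=\alpha\leq\alpha\beta$.

Let $k_1>0$. Modulo $r$ we have $-nk_1\equiv\alpha$ and $sk_1\equiv\beta_1$. The induction hypothesis for $(r;-n,s)$ therefore gives
$$
k_1\leq\res{-nk_1}_r\res{sk_1}_r\leq\alpha\beta_1.
$$
After multiplication by $n$ this becomes
$$
kr\leq\alpha\beta r-\alpha(\alpha s-1)\leq\alpha\beta r,
$$
which proves the lemma.
\end{proof}

Next we apply this inequality to two neighboring cones at the same time.

\begin{lemma}\label{reciprocity}
Let $f,g>1$ be coprime, and let $e$ be coprime to $fg$. If $(f;g,e)$ and $(g;f,e)$ are Euclidean, then there are integers $i,j\geq0$ with
$$
\res e_{fg}=1+if+jg\leq fg-f-g.
$$
\end{lemma}

\begin{proof}
Let $k$ be the inverse of $f$ modulo $g$ and $l$ the inverse of $g$ modulo $f$, with $0<k<g$ and $0<l<f$. Then $kf+lg=fg+1$. By Lemma \ref{inequality}, the numbers
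$$
i=\res{ke}_g-k,\qquad j=\res{le}_f-l
$$
are nonnegative. Furthermore,
$$
1+if+jg=\res{ke}_g\,f+\res{le}_f\,g-fg.
$$
The right-hand side is congruent to $e$ modulo $f$ and modulo $g$, and it is at most $(g-1)f+(f-1)g-fg=fg-f-g$.
\end{proof}

\begin{lemma}\label{ascent}
Let $d\geq2$, and let $n,z_1,\dots,z_d$ be pairwise coprime positive integers. Suppose that $(z_1,\dots,z_{i-1},-n,z_{i+1},\dots,z_d)$ is Euclidean modulo $z_i$ for every $i$. Then $(z_1,\dots,z_d)$ is Euclidean modulo $n$.
\end{lemma}

\begin{proof}
Suppose that three of the $z_i$ exceed $1$, say $1<e<f<g$. Then $(f;g,e)$ and $(g;f,e)$ are Euclidean. Lemma \ref{reciprocity} gives $e=1+if+jg$ with $i,j\geq0$, which is impossible.

So at most two of the $z_i$ exceed $1$. If at most one does, we are done. Otherwise call them $f$ and $g$. Then $(f;-n,g)$ and $(g;f,-n)$ are Euclidean. Lemma \ref{reciprocity} with $e=-n$ gives $\res{-n}_{fg}\leq fg-f-g$, and hence $n\geq f+g$. So $f$ and $g$ are their own remainders modulo $n$, and $(n;f,g)$ is Euclidean by definition.
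\end{proof}

We are now ready for the second main result.

\begin{theorem}\label{five}
Let $d\geq5$. An isolated cyclic quotient singularity of dimension $d$ is of type $\TI$ if and only if, after reordering and rescaling its weights, it has the form
$$
\tfrac1n(1,\dots,1,r,s)
$$
with a Euclidean triple $(n;r,s)$.
\end{theorem}

\begin{proof}
The condition is sufficient by Lemma \ref{sufficient}. For the converse we use induction on the number of subdivisions. Let the first one have the coefficients $z_1\leq\dots\leq z_d$. These are weights of the cone, so we may assume $z_d>1$. By induction, the weights of each $C_i$ become Euclidean modulo $z_i$ after multiplication by a unit $\lambda_i$.

In particular, at least $d-2$ of the weights $z_1,\dots,z_{d-1},-n$ of $C_d$ are congruent modulo $z_d$. The numbers $z_1,\dots,z_{d-1}$ are smaller than $z_d$, so at least $d-3\geq2$ of them are equal. Being coprime, they are equal to $1$. Hence $z_1=z_2=1$.

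Now let $z_i>1$. Two of the weights of $C_i$ in Lemma \ref{children} equal $1$, so $\lambda_i$ occurs twice in a Euclidean tuple. A Euclidean tuple has no repeated entry other than $1$, so $\lambda_i\equiv1\pmod{z_i}$.

Thus the weights of all $C_i$ are Euclidean without rescaling. By Lemma \ref{ascent}, the tuple $(z_1,\dots,z_d)$ is Euclidean modulo $n$.
\end{proof}

\begin{remark}\label{strict}
The worked examples in \cite{AR17} change the weights only by congruences. One could therefore also consider a narrower notion for tuples. There the coefficients must be congruent to the given weights, and the new tuples are those of Lemma \ref{children}, without rescaling. This notion is completely described by our results in every dimension $d\geq2$. The proof of Lemma \ref{sufficient} uses no rescaling, and Lemma \ref{ascent} gives the converse by induction. So a tuple is of type $\TI$ in the narrower sense if and only if it is Euclidean.
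\end{remark}

\begin{remark}\label{four}
For $d=4$ the condition of Theorem \ref{five} is not necessary. The cone $\frac17(1,1,3,5)$ does not satisfy it, because $(7;3,5)$ leads to $(3;2,2)$. But the coefficients $(1,8,3,5)$ produce a unimodular cone and the cones
$$
\tfrac18(1,1,3,5),\qquad\tfrac13(1,2,2,2),\qquad\tfrac15(1,3,3,3).
$$
All three are of type $\TI$ by Lemma \ref{sufficient}, the last two after rescaling. We do not know whether $\frac13(1,1,2,2)$ is of type $\TI$.
\end{remark}

There are $\varphi(n)^{d-1}$ diagonal cyclic groups of order $n$ that define an isolated singularity of dimension $d$, where $\varphi$ is Euler's function. Counting the forms in Theorem \ref{five}, we can summarize our results as follows.

\begin{corollary}
For $d=3$ all of these groups are of type $\TI$. For $d\geq5$ at most $\binom d2\varphi(n)^2$ of them are, and for every $n\geq3$ the group $\frac1n(1,\dots,1,-1,-1)$ is not.
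\end{corollary}

\begin{thebibliography}{BvT17}

\bibitem[AR17]{AR17}
V. Apostolov and Y. Rollin,
\emph{ALE scalar-flat K\"ahler metrics on non-compact weighted projective spaces},
Math. Ann. \textbf{367} (2017), 1685--1726. Section and theorem numbers refer to arXiv:1510.02226.

\bibitem[AP06]{AP06}
C. Arezzo and F. Pacard,
\emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds},
Acta Math. \textbf{196} (2006), 179--228.

\bibitem[BvT17]{BvT17}
W. Bruns and M. von Thaden,
\emph{Unimodular triangulations of simplicial cones by short vectors},
J. Combin. Theory Ser. A \textbf{150} (2017), 137--151.

\bibitem[Fu74]{Fu74}
A. Fujiki,
\emph{On resolutions of cyclic quotient singularities},
Publ. Res. Inst. Math. Sci. \textbf{10} (1974), 293--328.

\bibitem[Na24]{Na24}
M. Najafpour,
\emph{Constant scalar curvature K\"ahler metrics on resolutions of an orbifold singularity of depth 1},
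arXiv:2411.02823.

\bibitem[Re87]{Re87}
M. Reid,
\emph{Young person's guide to canonical singularities},
in: Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 1, Amer. Math. Soc., 1987, 345--414.

\bibitem[vT19]{vT19}
M. von Thaden,
\emph{Polynomial-size vectors are enough for the unimodular triangulation of simplicial cones},
arXiv:1906.09118.

\end{thebibliography}

\end{document}
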